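\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}(\mathbb{T}^d)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\title[The mean field limit of ergodic Nash systems]{The mean field limit of ergodic Nash systems in low and high dimension}
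\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study symmetric Markov equilibria of $N$-player stochastic differential games on the torus with long time average cost. The coefficients are bounded and converge uniformly to continuous mean field coefficients. No monotonicity is assumed. In dimension at most six, every limit of equilibrium costs is the cost of a stationary weak equilibrium of the mean field game. In large dimension this is false, even when the limit game is smooth and monotone.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper deals with games in which $N$ players observe one another and minimize a long time average cost. The question is whether a Mean Field Game (MFG) predicts what they pay at equilibrium when $N$ is large. We show that the answer depends on the dimension of the state space.

On a fixed horizon, the passage from closed-loop equilibria to the MFG of \cite{LL} is well understood. It was justified in \cite{CDLL} for smooth monotone data, through the master equation. Lacker \cite{Lacker} then removed both smoothness and monotonicity: for bounded continuous coefficients, all limits are weak, that is possibly random, MFG equilibria. The constants in both arguments grow with the horizon.

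Much less is known for ergodic costs. Convergence holds when each player only uses her own state \cite{LL,Feleqi,ABC}, and for open-loop equilibria of displacement monotone games \cite{TZ}. Linear-quadratic Nash systems are studied in \cite{Redaelli}. The ergodic master equation is solved in \cite{CP}, and a finite state version of it is used in \cite{CZ} to build approximate equilibria. The work nearest to this one is that of Cardaliaguet and Rainer \cite{CR}. They prove a folk theorem: when players remember past positions, the limit costs fill an interval, although the MFG equilibrium is unique. They leave open the case of Markov strategies, that is the limit of the ergodic Nash system.

We prove two results on the symmetric solutions of this system. Theorem \ref{thm:low} is an ergodic counterpart, for costs, of Lacker's theorem. If $d\le 6$, every limit point of the ergodic constants is the cost of a stationary weak equilibrium. In particular, for monotone games the constants converge to that of the ergodic MFG system. Theorem \ref{thm:high} states that, in the same class of games, this fails for large $d$. The class consists of games with a compact action set whose coefficients converge uniformly to mean field ones, and the counterexample does use a vanishing perturbation of the coefficients.

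Section 1 presents the games. Sections 2 and 3 contain the two results, and the questions which remain open are listed at the end.

\section{The $N$-player games and the limit game}
\subsection{Presentation of the model}
Let $A$ be a compact metric space. Let $b:\T^d\times\Pd\times A\to\R^d$ and $f:\T^d\times\Pd\times A\to\R$ be continuous, $\Pd$ being endowed with the weak topology. For $\bx\in(\T^d)^N$, we denote by $m_\bx$ its empirical measure and by $m^i_\bx$ that of $(x_j)_{j\ne i}$. A family $(g^i)_{i\le N}$ is \emph{symmetric} if $g^{\varsigma(i)}(\bx)=g^i(x_{\varsigma(1)},\dots,x_{\varsigma(N)})$ for every permutation $\varsigma$.

Player $i$ controls her state through
$$
dX^i_t=b^{N,i}(\bX_t,\alpha^i_t)dt+\sqrt2\,dW^i_t,
$$
where the $W^i$ are independent Brownian motions. She minimizes the long time average of $f^{N,i}(\bX_t,\alpha^i_t)$. Our standing assumption is that $(b^{N,i})_i$ and $(f^{N,i})_i$ are Borel, symmetric, and that
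\begin{equation}\label{eq:data}
\sup_{i,\bx,a}\Big(|b^{N,i}(\bx,a)-b(x_i,m_\bx,a)|+|f^{N,i}(\bx,a)-f(x_i,m_\bx,a)|\Big)\underset{N\to\infty}{\longrightarrow}0.
\end{equation}
The usual choice is $b(x_i,m^i_\bx,a)$ and $f(x_i,m^i_\bx,a)$.

Write $D_j$ for the gradient in $x_j$, and $D$, $\Delta$ for the gradient and the Laplacian in all the variables. A \emph{symmetric solution of the Nash system} consists of $\lambda^N\in\R$ and of symmetric families of functions $v^i\in\bigcap_{p<\infty}W^{2,p}((\T^d)^N)$ and of Borel maps $\alpha^i:(\T^d)^N\to A$ such that, almost everywhere,
\begin{equation}\label{eq:nash}
\begin{aligned}
&\lambda^N-\Delta v^i-\sum_{j}b^{N,j}(\bx,\alpha^j(\bx))\cdot D_jv^i=f^{N,i}(\bx,\alpha^i(\bx)),\\
&\alpha^i(\bx)\text{ minimizes }a\mapsto b^{N,i}(\bx,a)\cdot D_iv^i(\bx)+f^{N,i}(\bx,a).
\end{aligned}
\end{equation}
By It\^o's formula, the feedbacks $\alpha^i$ then form a Nash equilibrium in which each player pays $\lambda^N$.

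\begin{Rem}
Take the usual coefficients and assume that $H:=\max_a\{-b\cdot p-f\}$ is differentiable in $p$. The optimal drift $-D_pH$ and the optimal cost $p\cdot D_pH-H$ are then bounded and continuous, and \eqref{eq:nash} is the classical ergodic Nash system. Symmetric solutions exist, by the $W^{2,p}$ estimates for linear ergodic problems and Schauder's theorem. We never assume that they are unique.
\end{Rem}

\subsection{Stationary weak equilibria}
A \emph{feedback} is a Borel map $\beta:\R_+\times\T^d\times C(\R_+,\Pd)\to\mathcal P(A)$ such that $\beta(t,x,\mu)$ depends on $\mu$ only through $\mu_{\cdot\wedge t}$. Let $b^\beta$ and $f^\beta$ be the integrals of $b(x,\mu_t,\cdot)$ and $f(x,\mu_t,\cdot)$ against $\beta(t,x,\mu)$. For a given path $\mu$, let $\nu^\beta$ solve
\begin{equation}\label{eq:fp}
\partial_t\nu-\Delta\nu+\dive(b^\beta\nu)=0,\qquad\nu_0=\mu_0.
\end{equation}
This equation has a unique solution among finite measures on $[0,T]\times\T^d$, namely the flow of marginals of the diffusion with drift $b^\beta$. To see the uniqueness, test it against solutions of backward equations with smooth bounded drifts which converge to $b^\beta$ almost everywhere for the measures at hand. Their gradients are uniformly bounded.

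When $\mu$ is random, set $J_T(\beta):=\E\int_0^T\langle f^\beta,\nu^\beta_t\rangle dt$. The next definition is the ergodic version of the one in \cite{Lacker}.

\begin{Def}\label{def:weak}
A stationary weak equilibrium with cost $\lambda$ is a continuous stationary $\Pd$-valued process $\mu$, together with a feedback $\alpha$, such that $\nu^\alpha=\mu$ almost surely and, for every feedback $\beta$,
$$
\lambda=\lim_{T\to\infty}T^{-1}J_T(\alpha)\le\liminf_{T\to\infty}T^{-1}J_T(\beta).
$$
\end{Def}

For monotone games, the computation of Lasry and Lions \cite{LL} shows that this notion reduces to the usual one.

\begin{Prop}\label{prop:mon}
Assume that $b=b(x,a)$ and $f=\ell(x,a)+F(x,m)$, with $\langle F(m)-F(m'),m-m'\rangle\ge0$ for all $m,m'$. Assume that $H(x,p)=\max_a\{-b\cdot p-\ell\}$ is differentiable in $p$. Let $(\bar\lambda,\bar u,\bar m)$, with $\bar u\in\bigcap_pW^{2,p}$ and $\bar m\in\Pd$, solve
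$$
\bar\lambda-\Delta\bar u+H(x,D\bar u)=F(x,\bar m),\qquad\Delta\bar m+\dive(\bar mD_pH(x,D\bar u))=0.
$$
Then every stationary weak equilibrium satisfies $\mu\equiv\bar m$ and $\lambda=\bar\lambda$.
\end{Prop}
\begin{proof}
Let $r:=H(x,D\bar u)+b\cdot D\bar u+\ell\ge0$. Testing the equation of $\mu$ against $\bar u$ gives
$$
\lambda=\bar\lambda+\bar r+\E\langle F(\mu_0)-F(\bar m),\mu_0\rangle,
$$
where $\bar r$ is the long time average of $\E\langle r^\alpha,\mu_t\rangle$. Let $\beta(x)$ be a Borel selection of zeros of $r(x,\cdot)$. Its drift is $\bar b:=-D_pH(x,D\bar u)$, so $\nu^\beta_t\to\bar m$ in total variation and $\lambda\le\bar\lambda+\E\langle F(\mu_0)-F(\bar m),\bar m\rangle$. Monotonicity then forces $\bar r=0$.

Since $r=0$ implies $b=\bar b$, compactness gives $|b-\bar b|^2\le\eps+C_\eps r$ for every $\eps>0$. Let $\bar P$ be the semigroup of the drift $\bar b$. By Girsanov's theorem and Pinsker's inequality, $\E\|\mu_{t+s}-\mu_t\bar P_s\|_{TV}^2$ has zero long time average in $t$. It does not depend on $t$, so it vanishes. Letting $s\to\infty$ yields $\mu\equiv\bar m$, and thus $\lambda=\bar\lambda$.
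\end{proof}

\subsection{Notation and a density estimate}
We take $N$ large, and $B\ge1$ is a bound on all the coefficients. Constants $c,C>0$ never depend on $N$. We write $\av_i$ for $N^{-1}\sum_i$, and $\bar g:=\av_ig^i$ for a family $(g^i)$.

Given a solution of \eqref{eq:nash}, $b^i(\bx)$ and $f^i(\bx)$ are the equilibrium drift and cost. The equilibrium process $\bX$ has generator $\cL=\Delta+\sum_jb^j\cdot D_j$, so that $\cL v^i=\lambda^N-f^i$ and $|\lambda^N|\le B$. Its law is $\P_\bx$ or $\P_\pi$, according to the initial condition. It\^o's formula is used for $W^{2,p}$ functions, see \cite{Krylov}. Finally, $p_t$ is the heat kernel of the torus.

\begin{Lemma}\label{lem:aronson}
Let $dY=\gamma\,dt+\sqrt2\,dW$ in $\T^n$, with $\gamma$ progressively measurable and $|\gamma|\le B$. There is $C=C(n,B)$ such that, for $0<t-s\le2$, the law of $Y_t$ given $\mathcal F_s$ has a density at most $Cp_{C(t-s)}(\cdot-Y_s)$. This density is at least $C^{-1}$ if $t-s\ge1$.
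\end{Lemma}
\begin{proof}
For a smooth $\phi\ge0$, let $\phi^\pm$ be the classical solutions of
\begin{equation}\label{eq:phipm}
\partial_s\phi^\pm+\Delta\phi^\pm\pm B|D\phi^\pm|=0,\qquad\phi^\pm(t)=\phi.
\end{equation}
It\^o's formula gives $\phi^-(s,Y_s)\le\E[\phi(Y_t)|\mathcal F_s]\le\phi^+(s,Y_s)$. Each $\phi^\pm$ solves a linear equation with a drift bounded by $B$. The fundamental solution of such an equation obeys two-sided Gaussian bounds which, for times at most $2$, depend only on $n$ and $B$ \cite{Aronson}.
\end{proof}

\section{The low dimensional case}
Fix a sequence of symmetric solutions of \eqref{eq:nash}. The differences between the values of the players are measured by
$$
\xi^i:=v^i-\bar v,\qquad\zeta^{ij}:=v^i-v^j,\qquad\sigma^2:=\av_i(\xi^i)^2=\tfrac12\av_{i,j}(\zeta^{ij})^2,\qquad S_N:=\max\sigma.
$$

\begin{Theorem}\label{thm:low}
If $d\le6$, every limit point of $(\lambda^N)$ is the cost of a stationary weak equilibrium. The same holds in any dimension if $S_N=o(N)$.
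\end{Theorem}

Under the assumptions of Proposition \ref{prop:mon}, it follows that $\lambda^N\to\bar\lambda$ when $d\le6$.

We have no useful bound on the oscillation of $v^i$, and the proof does not look for one. Near its maximum or its minimum, $\bar v(\bX_t)$ cannot fluctuate much, so no collective reward or punishment is available there. This observation is due, for repeated games with Brownian signals, to Sannikov and Skrzypacz \cite{SS}. Here the players have different states and different values. Most of the work is to show that individual rewards are not available either, because a symmetric population forgets who is who.

In this section, constants depend only on $d$ and $B$. An \emph{occupation measure of length $T$} is a measure $\pi=T^{-1}\int_0^T\P_\bx(\bX_t\in\cdot)dt$. For bounded $\phi$, it satisfies
\begin{equation}\label{eq:inv}
|\E_\pi\phi(\bX_t)-\pi(\phi)|\le tT^{-1}\osc\phi.
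\end{equation}

\subsection{Exchanging two players}
Two players at distance $N^{-1/2}$ can be exchanged before the others react. Let $M^i$ be the martingale part of $\xi^i(\bX_t)$, and note that $|\cL\xi^i|\le2B$.

\begin{Lemma}\label{lem:swap}
Let $h=1/N$. If $|x_i-x_l|\le N^{-1/2}$, then $\zeta^{il}(\bx)^2\le C(1+\E_\bx(M^i_h)^2)$.
\end{Lemma}
\begin{proof}
Let $\by$ be obtained from $\bx$ by exchanging $x_i$ and $x_l$, so that $\xi^l(\bx)=\xi^i(\by)$. We use a coupling by change of measure, as in \cite{ATW}. Under $\P_\bx$, the process $\mathbf Y_t=\bX_t+(1-t/h)(\by-\bx)$ starts at $\by$ and $\mathbf Y_h=\bX_h$. Its drift differs from $(b^j(\mathbf Y_t))_j$ by a vector of norm at most $C\sqrt N$. Girsanov's theorem provides a density $Z$ with $\E Z^2\le C$ such that $\E_\by\xi^i(\bX_h)=\E_\bx[Z\xi^i(\bX_h)]$. Hence $\xi^i(\by)-\xi^i(\bx)=\E_\bx[ZM^i_h]+O(h)$, and the Cauchy--Schwarz inequality concludes.
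\end{proof}

\begin{Prop}\label{prop:poincare}
Let $\theta_N:=\min(1,N^{2-d/2})$. For every $\bx$,
$$
\theta_N\,\sigma^2(\bx)\le C\big(1+\av_i\E_\bx(M^i_2)^2\big).
$$
\end{Prop}
\begin{proof}
Let $\delta=N^{-\max(1/2,2/d)}$, so that $\theta_N=N^2\delta^d$. For $N\le n<2N$ and $i\ne l$, set $t_n=n/N$ and $E_{iln}=\{|X^i_{t_n}-X^l_{t_n}|\le\delta\}$. Let $\mathcal N_i=\sum_{l,n}\one_{E_{iln}}$ count the encounters of player $i$. Lemma \ref{lem:aronson}, applied to two or three players, gives $c\delta^d\le\P(E_{iln})\le C\delta^d$ and
$$
\P(E_{iln}\cap E_{iln'})\le C\delta^{2d}|t_n-t_{n'}|^{-d/2}\ \ (n'\ne n),\qquad\P(E_{iln}\cap E_{ikn'})\le C\delta^{2d}\ \ (k\ne l).
$$
For the last bound, assume for instance $n\le n'$. Then $\P(E_{ikn'}|\mathcal F_{t_n})\le\phi(X^i_{t_n}-X^k_{t_n})$ with $\int\phi\le C\delta^d$, and $(X^i,X^l,X^k)$ has a bounded density at time $t_n$. Summing these bounds,
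$$
\E[\mathcal N_i\one_{E_{iln}}]\le C\delta^d\Big(1+(\delta\sqrt N)^d\sum_{r=1}^Nr^{-d/2}+N^2\delta^d\Big)\le C\delta^d.
$$
Thus, for a large constant $K$, the event $E'_{iln}=E_{iln}\cap\{\mathcal N_i\le K,\ \mathcal N_l\le K\}$ has probability at least $c\delta^d$.

Define
$$
\Xi_i=1+\sup_{t\le2}(M^i_t)^2+\sum_n\E\big[(M^i_{t_{n+1}}-M^i_{t_n})^2\big|\mathcal F_{t_n}\big].
$$
By Doob's inequality, $\E\Xi_i\le1+5\E(M^i_2)^2$. On $E_{iln}$, Lemma \ref{lem:swap} gives $\zeta^{il}(\bX_{t_n})^2\le C\Xi_i$, and therefore $\zeta^{il}(\bx)^2\le C(\Xi_i+\Xi_l)$. It follows that
$$
\sum_{i,l,n}\one_{E'_{iln}}\zeta^{il}(\bx)^2\le CK\sum_i\Xi_i.
$$
The expectation of the left side is at least $cN^3\delta^d\sigma^2(\bx)$.
\end{proof}

\subsection{Exchanging many players}
The two lemmas of this subsection hold in every dimension. The first one says that a positive fraction of the players cannot be recognized from the configuration one unit of time later.

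\begin{Lemma}\label{lem:mix}
There are $C_0$ and $\eps_N\to0$ with the following property. For every $\bx$, every symmetric family $(g^i)$ with values in $[0,1]$ and all numbers $w_i\in[0,1]$, with $\P_\bx$-probability at least $1-\eps_N$,
$$
C_0^{-1}\bar w\,\bar g(\bX_1)-\eps_N\le\av_iw_ig^i(\bX_1)\le C_0\bar w\,\bar g(\bX_1)+\eps_N.
$$
\end{Lemma}
\begin{proof}
Fix $\eta\in(0,1)$. Cut $\T^d$ into equal cubes $Q$, so small that each translate of $\log p_\eta$ oscillates by at most $\eta$ on each of them. Let $g_Q(\by)$ be the mean of the $g^j(\by)$ over the players with $y_j\in Q$, or $0$ if there are none. With $Q(y)$ the cube containing $y$, set
$$
\Psi(\by)=\sum_iw_i\big(g^i(\by)-g_{Q(y_i)}(\by)\big).
$$
Let $\nu$ be a product probability measure whose factors have densities which are constant on each cube. Under $\nu$, condition on the cube of each player and on the set of occupied positions. In each cube, the positions are then allocated uniformly at random, independently of the other cubes. By symmetry, the value of $g$ is attached to the position. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} gives
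$$
\int e^{\vartheta\Psi}d\nu\le e^{\vartheta^2N/8}\qquad(\vartheta\in\R)
$$
if all $w_i\in\{0,1\}$, and then for all $w$ by convexity.

Given $\mathcal F_{1-\eta}$, the law of $\bX_1$ has relative entropy at most $NB^2\eta/4$ with respect to $\bigotimes_ip_\eta(\cdot-X^i_{1-\eta})$. Averaging each factor on the cubes produces a measure $\nu$ as above and increases this entropy by at most $N\eta$. The entropy inequality applied to $\sqrt\eta\,|\Psi|$ yields
\begin{equation}\label{eq:Psi}
N^{-1}\E|\Psi(\bX_1)|\le C\sqrt\eta+(N\sqrt\eta)^{-1}.
\end{equation}

Let $\mu_w=\av_iw_i\delta_{X^i_1}$. Take a smooth $\phi\ge\one_Q$ with $\int\phi\le2|Q|$, and $\phi^+$ as in \eqref{eq:phipm} with $t=1$. Then $\mu_w(Q)$ is at most $\av_iw_i\phi^+(0,x_i)$ plus an average of $N$ orthogonal martingales with bounded variances. The lower bound is similar. Thus
$$
C^{-1}\bar w|Q|-o(1)\le\mu_w(Q)\le C\bar w|Q|+o(1),
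$$
where $C$ is independent of $\eta$, and $o(1)\to0$ in probability, uniformly in $\bx$ and $w$. This applies in particular to $m_{\bX_1}$. Finally, at the point $\bX_1$,
$$
\av_iw_ig^i=N^{-1}\Psi+\sum_Q\mu_w(Q)g_Q,\qquad\bar g=\sum_Qm_{\bX_1}(Q)g_Q.
$$
We conclude by \eqref{eq:Psi}, letting $N\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{Lemma}\label{lem:tail}
Let $\pi$ be an occupation measure of length $T$, and $G_\pi(R):=\av_{i,j}\pi(|\zeta^{ij}|>R)$. Then, for all $R>0$,
$$
G_\pi(2R)\le\frac CR\Big(G_\pi(R)+\frac{S_N}T\Big)+C\eps_N.
$$
\end{Lemma}
\begin{proof}
Write $\zeta_t$ for $\zeta^{ij}(\bX_t)$. We estimate $P:=\av_{i,j}\P_\pi(\zeta_0>R,\ \zeta_1\le0)$ in two ways. First,
$$
(\zeta_1-R)_+-(\zeta_0-R)_+\ge\one_{\{\zeta_0>R\}}(\zeta_1-\zeta_0)+R\one_{\{\zeta_0>R,\ \zeta_1\le0\}}.
$$
The drift of $\zeta$ is bounded by $2B$, and $\av_{i,j}(\zeta^{ij}-R)_+\le2S_N$. So \eqref{eq:inv} gives $RP\le2BG_\pi(R)+2S_N/T$.

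Next, let $q(\by)$ be the $\lceil N/2\rceil$-th smallest of the $v^i(\by)$. Fix a starting point $\by$ and set
$$
I^\pm=\{i:\pm(v^i-q)(\by)>R\},\qquad J=\{j:v^j(\by)\le q(\by)\}.
$$
The symmetric families $\one_{\{v^i\le q\}}$ and $\one_{\{v^i\ge q\}}$ have averages at least $1/2$. Apply Lemma \ref{lem:mix} to the first with $w=\one_{I^+}$, and to the second with $w=\one_J$. Multiplying the two lower bounds gives
$$
\av_{i,j}\P_\by(\zeta_0>R,\ \zeta_1\le0)\ge c|I^+|/N-C\eps_N.
$$
The same holds with $I^-$. At most $2N(|I^+|+|I^-|)$ pairs satisfy $|\zeta^{ij}(\by)|>2R$. Hence $P\ge cG_\pi(2R)-C\eps_N$.
\end{proof}

\subsection{The spread of the values}
This is the only place where the dimension is restricted.

\begin{Prop}\label{prop:spread}
If $d\le6$, then $S_N=o(N)$.
\end{Prop}
\begin{proof}
We may work along a subsequence on which $S=S_N\to\infty$. Let $\sigma_1=\av_i|\xi^i|\le S$. By It\^o's formula, for every $\by$,
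\begin{equation}\label{eq:energy}
\av_i\E_\by(M^i_t)^2=2\av_i\E_\by\int_0^t|D\xi^i|^2(\bX_s)ds\le\E_\by\sigma^2(\bX_t)-\sigma^2(\by)+4B\,\E_\by\int_0^t\sigma_1(\bX_s)ds.
\end{equation}
Let $\bx$ maximize $\sigma$. Then $S^2-4BSt\le\E_\bx\sigma^2(\bX_t)\le S^2$. Let $\pi$ be the occupation measure of length $T=S/(8B)$ started at $\bx$. We have $\pi(\sigma^2)\ge S^2/2$ and
$$
\E_\pi\sigma^2(\bX_2)-\pi(\sigma^2)=\frac1T\int_0^2\E_\bx\big[\sigma^2(\bX_{T+t})-\sigma^2(\bX_t)\big]dt\le C.
$$
Integrate Proposition \ref{prop:poincare} against $\pi$, and use \eqref{eq:energy} and \eqref{eq:inv}. This gives $\theta_NS^2\le C(1+\pi(\sigma_1))$.

For any $R$, we have $\pi(\sigma_1)\le\av_{i,j}\pi(|\zeta^{ij}|)\le R+2S\,G_\pi(R)^{1/2}$. Lemma \ref{lem:tail} gives $G_\pi(R)\le C/R+C\eps_N$. Hence $\limsup\theta_NS_N\le CR^{-1/2}$ for every $R$, that is $\theta_NS_N\to0$. If $d\le6$, then $\theta_N\ge1/N$.
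\end{proof}

\subsection{Choice of the initial law}
From now on we only assume $S_N=o(N)$. Choose $T_N$ with $1+S_N=o(T_N)$ and $T_N=o(N)$. Let $\pi^+$ and $\pi^-$ be the occupation measures of length $T_N$ started at a point of maximum and at a point of minimum of $\bar v$. Since $\cL\bar v=\lambda^N-\bar f$, we have $\pi^-(\bar f)\le\lambda^N\le\pi^+(\bar f)$. Let $\pi$ be a convex combination of $\pi^+$ and $\pi^-$ such that
\begin{equation}\label{eq:cost}
\pi(\bar f)=\lambda^N.
\end{equation}
We write $\P=\P_\pi$ and $G(R)=\limsup_NG_\pi(R)$. By Lemma \ref{lem:tail}, $G(2R)\le CG(R)/R$. By induction,
\begin{equation}\label{eq:tail}
G(R)\le C_pR^{-p}\qquad\text{for every integer }p\ge0.
\end{equation}

\begin{Lemma}\label{lem:quiet}
For every $T>0$ and $R\ge8BT$,
$$
\lim_N\av_{i,j}\P\Big(\int_0^T|D_iv^j|(\bX_t)dt\ge1\Big)=0,\qquad\limsup_N\av_{i,j}\P\Big(\sup_{t\le T}|\zeta^{ij}(\bX_t)|\ge R\Big)\le2G(R/2).
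$$
\end{Lemma}
\begin{proof}
It suffices to prove the first claim for $\pi^+$ and $\pi^-$ separately. Let $\bx$ be the corresponding extremal point. We realize $\P_{\pi^\pm}$ by shifting the process started at $\bx$ by an independent time, uniform in $[0,T_N]$. By \eqref{eq:energy} with $t=2T_N$,
$$
\av_j\E_{\pi^\pm}\int_0^T|D\xi^j|^2dt\le CT\Big(\frac{S_N^2}{T_N}+S_N\Big)=o(N).
$$
The function $w=\pm(\bar v(\bx)-\bar v)$ is nonnegative, vanishes at $\bx$, and $|\cL w|\le2B$. Let $K=\sqrt{NT_N}$ and let $\tau$ be the first time at which $w(\bX_t)=K$. Then $\E_\bx w(\bX_{\tau\wedge2T_N})\le CT_N$, so $\P_\bx(\tau\le2T_N)\to0$. It\^o's formula for $w^2$ gives $\E_\bx\int_0^{\tau\wedge2T_N}|D\bar v|^2dt\le CKT_N$. So, outside an event of vanishing $\P_{\pi^\pm}$-probability, $\int_0^T|D\bar v|^2dt$ has expectation at most $CTK=o(N)$. The first claim follows, since $\av_i|D_iv^j|^2\le2N^{-1}(|D\bar v|^2+|D\xi^j|^2)$.

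For the second claim, let $\phi(s)=(|s|-R/2)_+$. By Jensen's inequality, $\E[\phi(\zeta_T)|\mathcal F_\tau]\ge\phi(\zeta_\tau)-R/4$ for every stopping time $\tau\le T$. On $\{|\zeta_0|>R/2\}$, use this with $\tau=0$. On the complement, use it at the time when $|\zeta|$ reaches $R$, if it does. We obtain
$$
\P\Big(\sup_{t\le T}|\zeta_t|\ge R\Big)\le2\P(|\zeta_0|>R/2)+\frac4R\E[\phi(\zeta_T)-\phi(\zeta_0)].
$$
By \eqref{eq:inv}, the average of the last term over $i,j$ is $O(S_N/T_N)$.
\end{proof}

\subsection{Deviations of one player}
Let $\mu^N_t=m_{\bX_t}$. Fix $T>0$ and a continuous feedback $\beta$. Let $\tilde b^i_t$ and $\tilde f^i_t$ be the integrals of $b^{N,i}(\bX_t,\cdot)$ and $f^{N,i}(\bX_t,\cdot)$ against $\beta(t,X^i_t,\mu^N)$. Suppose that player $i$ alone uses $\beta$ up to time $T$, and then returns to $\alpha^i$. The law of the system becomes $\P^i=Z^i_T\P$, where
$$
dZ^i_t=2^{-1/2}Z^i_t\big(\tilde b^i_t-b^i(\bX_t)\big)\cdot dW^i_t,\qquad Z^i_0=1.
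$$
As in \cite{Lacker}, we average these changes of measure. The $Z^i$ are orthogonal martingales with $\E(Z^i_T)^2\le e^{CT}$, so $\bar Z_T\to1$ in $L^2$.

\begin{Prop}\label{prop:dev}
There is $C$, independent of $T$ and $\beta$, such that
$$
\limsup_N\Big(T\lambda^N-\av_i\E^i\int_0^T\tilde f^i_tdt\Big)\le C.
$$
\end{Prop}
\begin{proof}
Let $j\ne i$ and $\zeta_t=\zeta^{ij}(\bX_t)$. Under $\P^i$ and before time $T$, the drift of $v^i(\bX_t)$ is at least $\lambda^N-\tilde f^i_t$, by the second line of \eqref{eq:nash}. The drift of $v^j(\bX_t)$ is at most $\lambda^N-f^j+2B|D_iv^j|$. After time $T$, the drift of $\zeta$ is at least $-2B$.

Fix $R\ge8B(T+1)$. Let $\tau$ be the first time $t$ at which $|\zeta_t|\ge R$, or $\int_0^t|D_iv^j|ds\ge1$, or $t=T+1$. Optional stopping gives
\begin{equation}\label{eq:dev}
\E^i\int_0^T(f^j-\tilde f^i)dt\le4B+(2R+2BT)\P^i(\tau<T+1)+\E^i[|\zeta_{T+1}|\wedge R]+\E[|\zeta_0|\wedge R].
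\end{equation}
We average over $i$ and $j$ and let $N\to\infty$. The diagonal terms are negligible. By \eqref{eq:inv} and \eqref{eq:cost},
$$
\av_i\E^i\int_0^T\bar fdt=\E\Big[\bar Z_T\int_0^T\bar fdt\Big]=T\lambda^N+o(1).
$$
By the Cauchy--Schwarz inequality and Lemma \ref{lem:quiet},
$$
\limsup_N\av_{i,j}\P^i(\tau<T+1)\le e^{CT}(2G(R/2))^{1/2}.
$$
The family $g^i=\av_j(|\zeta^{ij}|\wedge R)$ is symmetric, and $\limsup_N\pi(\bar g)\le\int_0^\infty G\le C$ by \eqref{eq:tail}. This bounds the last term of \eqref{eq:dev}.

For the remaining term, apply Lemma \ref{lem:mix} conditionally on $\mathcal F_T$, to $g/R$ and to the weights $(Z^i_T\wedge K)/K$. Since $\E(Z^i_T-K)_+\le e^{CT}/K$ and $K$ is arbitrary,
$$
\av_i\E[Z^i_Tg^i(\bX_{T+1})]\le C_0\E[\bar Z_T\bar g(\bX_{T+1})]+o(1)=C_0\pi(\bar g)+o(1).
$$
So the upper limit in the statement is at most $C+C(R+T)e^{CT}G(R/2)^{1/2}$. Let $R\to\infty$ and use \eqref{eq:tail}.
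\end{proof}

\subsection{Passage to the limit}
It remains to use a compactness argument in the manner of \cite{Lacker}.

\begin{proof}[Proof of Theorem \ref{thm:low}]
By Proposition \ref{prop:spread}, $S_N=o(N)$ in both cases. Assume that $\lambda^N\to\lambda$. Let $q^N_t=\av_i\delta_{(X^i_t,\alpha^i(\bX_t))}$. The drifts being bounded, a subsequence of $(\mu^N,q^N_tdt)$ converges in law under $\P$ to some $(\mu,q_tdt)$. Here the topologies are those of local uniform convergence and of vague convergence. By \eqref{eq:inv}, $\mu$ is stationary. The first marginal of $q_t$ is $\mu_t$. From It\^o's formula and \eqref{eq:data}, almost surely, for smooth $\phi$ and almost every $t$,
\begin{equation}\label{eq:limfp}
\frac d{dt}\langle\phi,\mu_t\rangle=\int\big(\Delta\phi+b(x,\mu_t,a)\cdot D\phi\big)q_t(dx,da).
\end{equation}
From \eqref{eq:inv} and \eqref{eq:cost}, $\E\int_0^T\int f(x,\mu_t,a)q_t(dx,da)dt=T\lambda$ for every $T$.

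Under the measure $e^{-t}dt\,\P(d\omega)\,q_t(dx,da)$, let $\alpha(t,x,\mu)$ be the conditional law of $a$ given $(t,x,\mu_{\cdot\wedge t})$. The left side of \eqref{eq:limfp}, read as a left derivative, is a function of $(t,\mu_{\cdot\wedge t})$. Conditioning \eqref{eq:limfp} on this pair therefore shows that $\mu=\nu^\alpha$. Moreover $J_T(\alpha)=T\lambda$.

Let $\beta$ be a continuous feedback and $\nu^N_t=\av_iZ^i_t\delta_{X^i_t}$. The masses of the measures $\nu^N_tdt$ on $[0,T]\times\T^d$ are bounded in $L^2$. Let $\phi$ be smooth with $\phi(T)=0$. It\^o's formula for $Z^i_t\phi(t,X^i_t)$, the orthogonality of the martingale parts and \eqref{eq:data} give
$$
\langle\phi(0),\mu^N_0\rangle+\int_0^T\big\langle\partial_t\phi+\Delta\phi+b^\beta(t,\cdot,\mu^N)\cdot D\phi,\nu^N_t\big\rangle dt\longrightarrow0\quad\text{in }L^1.
$$
By uniqueness for \eqref{eq:fp}, $(\mu^N,\nu^N_tdt)$ converges in law to $(\mu,\nu^\beta_tdt)$. Hence $\av_i\E^i\int_0^T\tilde f^i_tdt\to J_T(\beta)$, and Proposition \ref{prop:dev} becomes
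$$
J_T(\beta)\ge T\lambda-C.
$$
Finally, $\mathcal P(A)$ is convex and compact. By Lusin's theorem and Dugundji's extension theorem, any feedback is thus a limit of continuous ones, almost everywhere for $dt\,dx\,\P(d\mu)$. By Girsanov's theorem, $J_T$ is continuous under this convergence. The inequality therefore holds for all feedbacks, and $(\mu,\alpha)$ is a stationary weak equilibrium with cost $\lambda$.
\end{proof}

\section{The high dimensional case}
When $d$ is large, close encounters are so rare that the population can follow one player for a very long time. This is enough to sustain cooperation.

\begin{Theorem}\label{thm:high}
There is $d_0$ such that the following holds for $d\ge d_0$ and $A=[0,1]$. There are smooth $b$ and $f$ which satisfy the assumptions of Proposition \ref{prop:mon} with $\bar\lambda=0$, symmetric Borel coefficients which satisfy \eqref{eq:data}, and symmetric solutions of \eqref{eq:nash} for all large $N$, such that $\lambda^N$ converges to a negative number. This number is not the cost of a stationary weak equilibrium.
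\end{Theorem}

\subsection{The limit game}
Let $n=65$, and let $k$ be a large integer, chosen in Lemma \ref{lem:behaviour}. The state of a player is $x=(y,z,u)\in\T\times\T^k\times\T^{2n+2k}$. Any further coordinates play no role. We take
$$
b(x,a)=(-a\sin2\pi y,0,0),\qquad f=a^2+F(m),\qquad F(m)=-\kappa\int\cos(2\pi y)\,m(dx).
$$
As $F$ does not depend on $x$, it is monotone. Proposition \ref{prop:mon} applies with $\bar u=0$, $\bar m$ uniform and $\bar\lambda=0$. In the MFG, nobody makes any effort.

Under a constant action $a$, the invariant density of $y$ is proportional to $\exp(a\cos(2\pi y)/2\pi)$. Let $\Phi(a)$ be the corresponding value of $F$. Then $\Phi(0)=0$, and $\Phi'$ is $-\kappa/2\pi$ times the variance of $\cos2\pi y$. We fix $\kappa$ so large that $g(a):=a^2+\Phi(a)$ is strictly decreasing on $[0,1]$. A common effort is then profitable.

The mechanism is the following. The coordinates $u$ store a slow counter, which prescribes the common effort, and a pointer, which designates a leader. The leader is exempt from effort. A player who shirks pushes the counter towards the region where nobody works. When the counter reaches its other end, a new leader is drawn at random. This lottery keeps the incentives alive at that end, where the argument of Section 2 would destroy them. The leader thus acts as a budget breaker in the sense of Holmstr\"om \cite{Holmstrom}.

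\subsection{The counter and the pointer}
Let $\varphi(u)=\sin(2\pi u)/(\sqrt2\pi)$. To the $l$-th component of $u$ we associate
$$
N^{-1/2}\sum_j\varphi(u^l_j)\qquad\text{and}\qquad\Gamma_l=\av_j\varphi'(u^l_j)^2=1+\av_j\cos(4\pi u^l_j).
$$
The first $2n$ of these normalized sums form a vector $Y$, and the other $2k$ form a vector $Z$. \emph{To steer $Y$ with velocity $h$} means to give $u^l_j$, for $l\le2n$, the drift
$$
N^{-1/2}\varphi'(u^l_j)\,(h_l+4\pi^2Y_l)/\Gamma_l
$$
if $|Y|\le N^{1/3}$ and $\min_{l\le2n}\Gamma_l\ge1/2$, and no drift otherwise. In the first case, the generator acts on functions of $Y$ as $\sum_l\Gamma_l\partial_l^2+h\cdot\nabla$. In the second, $h$ is replaced by $-4\pi^2Y$. Steering $Z$ is defined in the same way. All our velocities are $O(N^{1/4})$, so the drift $B^j(\bx)$ of $u_j$ is $O(N^{-1/6})$. The $z_j$ have no drift.

\smallskip
\emph{The counter.} Let $q=\lfloor N^{1/8}\rfloor$ and consider the closed curve
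$$
\theta\mapsto N^{1/4}\big(e^{iq^l\theta}-1\big)_{0\le l<n}\in\R^{2n}.
$$
It passes through $0$, has length of order $N^{33/4}$, and has curvature $O(N^{-1/4})$. If two of its points are within $O(N^{1/16})$ of each other, every $q^l(\theta-\theta')$ is within $O(N^{-3/16})=o(1/q)$ of $2\pi\mathbb Z$. By induction on $l$, their distance along the curve is then $O(N^{1/16})$ too. Hence, if $\rho$ is the distance to the curve, the \emph{tube} $\{\rho<N^{1/16}\}$ is an embedded tubular neighborhood. In it, let $s(Y)$ be the arclength parameter of the nearest point. We have $|\nabla s|=1+o(1)$, $\nabla^2s=O(1)$ and $\nabla s\cdot\nabla\rho=0$.

Write the length of the curve as $\Lambda+2N$. We let $s$ range over $[-N,\Lambda+N)$, and call \emph{cut} the point where the two ends meet. Set
$$
L=\frac\Lambda{2\log N}\ge N^8,\qquad M=L^2N^2,\qquad\tau=NM.
$$
Let $\omega(s)=-1/L$ on $[0,\Lambda]$, and $\omega(s)=1$ on the rest of the curve, which we call the \emph{passage}. Outside the tube, we steer $Y$ with velocity $-Y/|Y|$. Inside, we steer it with velocity $-\nabla\rho+\vartheta\nabla s$, where the bounded scalar $\vartheta$ is chosen so that $\cL s=|Ds|^2\omega(s)$. Here $|Ds|^2=\sum_l\Gamma_l(\partial_ls)^2$. Thus, when $Y$ is in the tube and the steering is active,
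\begin{equation}\label{eq:counter}
\cL\psi(s)=|Ds|^2(\psi''+\omega\psi')(s).
\end{equation}
The first $2n$ components of the $u_j$ form an autonomous process, the \emph{counter block}.

\smallskip
\emph{The pointer.} The \emph{target} of player $j$ is the point $N^{1/16}(e^{2\pi iz^l_j})_{l\le k}$ of $\R^{2k}$. Let $\sd$ be the distance from $Z$ to the set of targets. The \emph{leader} is the player with the nearest target, and $\chi^i$ is the indicator that it is player $i$. On the null set of ties there is no leader.

The pointer is \emph{on} if $Y$ is in the tube and $-3N/4\le s\le\Lambda+3N/4$. We then steer $Z$ at speed $N^{1/4}$ towards the target of the leader, if there is one. In all other cases, the last $2k$ components of the $u_j$ have no drift.

\smallskip
These rules define a symmetric diffusion in the variables $(z_j,u_j)$. Let $\cG$ be the set where
$$
\max_l|\Gamma_l-1|\le N^{-1/8},\quad\rho\le\tfrac12N^{1/16},\quad-\tfrac N2\le s\le\Lambda+\tfrac N2,\quad\sd\le2,\quad\min_{i\ne j}|z_i-z_j|\ge N^{-1/32}.
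$$

\begin{Lemma}\label{lem:behaviour}
Let $t_0=0$ if the initial point is in $\cG$, and $t_0=N$ otherwise. If $k$ is large enough, the following holds on $[t_0,N\tau]$ outside an event of probability at most $\tau^{-3}$.
\begin{enumerate}
\item We have $|\Gamma_l-1|\le2N^{-1/8}$ and $Y$ is in the tube. After time $N$, the first two conditions defining $\cG$ hold.
\item The counter $s$ needs a time at least $N/8$ to move by $N/4$. In the passage, it never moves backward by $N/8$, and it goes from $\Lambda+N/2$ to $-N/2$, through the cut, in a time at most $2N$.
\item We have $\sd\le2$ whenever the pointer has been on for the last $\sqrt N$ units of time, all after $t_0$. If the initial point is in $\cG$, then $\sd\le3$ until the pointer is first off.
\item If the initial point is in $\cG$, the targets stay at mutual distances larger than $6$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Note that $\tau$ is bounded by a power of $N$ which does not depend on $k$. We check that (1)--(3) fail with a probability smaller than any power of $N$. We use the exponential martingale inequality throughout.

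The process $\Gamma_l-1$ has drift $-16\pi^2(\Gamma_l-1)+O(N^{-1/6})$ and quadratic variation of rate $O(1/N)$. This gives the claims on $\Gamma_l$.

Outside the tube, $N^{1/16}\le|Y|\le C\sqrt N$ and the drift of $|Y|$ is at most $-1/2$. So the tube is reached in mean time $O(\sqrt N)$. Where $C\le\rho<N^{1/16}$, the drift of $\rho$ is at most $-1/2$. Near the boundary of the tube, $\rho$ has a bounded drift and a quadratic variation of rate close to $2$. Hence, from this boundary, with probability at least $c$, $\rho$ decreases by $1$ within a unit of time and then reaches $N^{1/16}/4$ without leaving the tube. By the Markov property, this level is reached before time $N$, except with probability $e^{-c\sqrt N}$. Any upcrossing of $[N^{1/16}/4,N^{1/16}/2]$ or of $[N^{1/16}/2,N^{1/16}]$ goes against the drift. This proves (1).

By \eqref{eq:counter}, $s$ is then the diffusion with generator $\partial^2+\omega\partial$, run at speed $1+o(1)$. This gives (2).

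Suppose that the pointer is on and $\sd\ge1$. The distance from $Z$ to the nearest target has drift at most $-N^{1/4}/2$, also when $|Z|>N^{1/3}$. Its quadratic variation has rate $O(N^{1/8})$. Changes of leader only add a nonincreasing term to $\sd$, which is a minimum. Since $\sd\le C\sqrt N$, (3) follows.

Finally, $z_i-z_j$ is a Brownian motion in $\T^k$. Started at distance at least $r$ from $0$, it hits the ball of radius $\eps$ before time $t$ with probability at most $C((\eps/r)^{k-2}+t\eps^{k-2})$. So (4) fails with probability at most $CN^3\tau N^{-(k-2)/32}$. This is less than $\tau^{-3}/2$ if $k$ is large.
\end{proof}

Let $\ft$ be an independent exponential time with mean $N^2$. We call an event \emph{typical} if its probability tends to $1$, uniformly in the initial point and in the player concerned. For fixed $t$, the laws of $\ft$ and $\ft+t$ are at total variation distance $o(1)$.

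\begin{Lemma}\label{lem:typical}
Fix $T>0$. It is typical that $\bX$ stays in $\cG$ on $[\ft,\ft+T]$, and that $s\in[0,\Lambda]$ and $|D_is|\ge N^{-2}$ at time $\ft$.
\end{Lemma}
\begin{proof}
Take a function $\psi$ on the curve, supported within distance $2N$ of the cut, with $\psi'=1$ on the passage and $|\psi''|\le C/N$. Then $|\psi|\le CN$, and $\psi''+\omega\psi'$ equals $1$ on the passage and is $O(1/N)$ elsewhere. Apply It\^o's formula to $e^{-t/N^2}\psi(s)$ after time $N$. By \eqref{eq:counter} and Lemma \ref{lem:behaviour}, $s$ is typically in $[0,\Lambda]$ at time $\ft$. Points (1)--(3) of that lemma then give the first four conditions defining $\cG$ on $[\ft,\ft+T]$. The fifth one fails with probability $O(N^{2-(k-2)/32})+o(1)$.

In the tube, $|D_is|^2\ge(2N)^{-1}\min_l\varphi'(u^l_i)^2$. By Lemma \ref{lem:aronson}, $u_i$ has a bounded density after time $1$, and the last claim follows.
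\end{proof}

\subsection{The values of the players}
The effort prescribed by the counter is $R(s)=\min(1,(s/L-1)_+)$. Let $\Omega(s)=\int_0^s\omega$. For a bounded function $h$, define
$$
\mathcal Th(s)=\int_s^{\Lambda+N}e^{-\Omega(r)}\int_{-N}^re^{\Omega(r')}(h\one_{[0,\Lambda]})(r')\,dr'\,dr.
$$
Then $(\mathcal Th)''+\omega(\mathcal Th)'=-h\one_{[0,\Lambda]}$, and $\mathcal Th$ is constant on $[-N,0]$. Since $e^{\Lambda/L}=N^2$, we have $|\mathcal Th|\le CM\|h\|_\infty$ and $\mathcal Th(\Lambda+N/2)=o(1)\|h\|_\infty$. With $L'=L+1-e^{-N}$,
\begin{equation}\label{eq:T0}
\mathcal Th(0)=\int_0^\Lambda h(r)\big(L'N^2e^{-r/L}-L\big)dr.
\end{equation}
We set
$$
w=\mathcal T(g\circ R-\lambda^N),\qquad K=\mathcal T(R^2),
$$
and we \emph{define} $\lambda^N$ by the condition $w(0)=K(0)/N$. The function $w$ is the value of an ordinary player, and $K$ is what the leader saves. The condition says that the lottery is correctly priced. By \eqref{eq:T0}, $K(0)\ge cM$ and
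\begin{equation}\label{eq:limit}
\lambda^N\longrightarrow\int_0^\infty e^{-r}g\big(\min(1,(r-1)_+)\big)dr<0.
\end{equation}

\begin{Lemma}\label{lem:slope}
On $[L,\Lambda]$, $|w'|\ge cL/N$.
\end{Lemma}
\begin{proof}
On $[0,\Lambda]$, $w'(s)=-e^{s/L}I(s)$ with $I(s)=\int_0^se^{-r/L}(g\circ R-\lambda^N)dr$. Since $g\circ R$ is nonincreasing, the minimum of $I$ on $[L,\Lambda]$ is reached at an endpoint. We have $I(L)=-\lambda^NL(1-e^{-1})\ge cL$. The definition of $\lambda^N$ and \eqref{eq:T0} give
$$
I(\Lambda)=\frac1N\int_0^\Lambda e^{-r/L}R^2dr+O\Big(\frac\Lambda{N^2}\Big)\ge\frac{cL}N.\qedhere
$$
\end{proof}

Define, in the tube,
$$
U^i=w(s)-K(s)\chi^i,\qquad h^i=|Ds|^2\big(g(R(s))-\lambda^N-R(s)^2\chi^i\big)\one_{[0,\Lambda]}(s),
$$
and $U^i=h^i=0$ outside. The function $U^i$ is discontinuous, so we regularize it by
$$
V^i(\bx)=\E_\bx\int_0^\infty e^{-t/\tau}\Big(\frac{U^i}\tau+h^i\Big)(\bX_t)dt.
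$$
This function does not depend on the $y_j$. It belongs to every $W^{2,p}$ and solves
\begin{equation}\label{eq:V}
-\cL V^i=h^i+(U^i-V^i)/\tau.
\end{equation}

\begin{Prop}\label{prop:V}
We have $|V^i-U^i|\le CN^2$ on $\cG$ and $|V^i-U^i|\le C\tau/N$ everywhere. Moreover, it is typical that, at time $\ft$, either $R(s)(1-\chi^i)=0$ or $|D_iV^i|\ge N^4$.
\end{Prop}
\begin{proof}
Start from $\bx\in\cG$ and let $t'_0=0$. For $m\ge1$, let $t_m$ be the first time from $t'_{m-1}$ on at which $s=\Lambda+N/2$, and $t'_m$ the next time at which $s=-N/2$. We stop the process at time $N\tau$ or at the first violation of Lemma \ref{lem:behaviour}. Before this time, there are at most $C\tau$ such intervals, and $U^i$, $V^i$ are $O(\tau)$. So stopping produces errors $O(1)$ below, and we omit it from the notation.

On $[t'_{m-1},t_m]$, the counter does not cross the cut, the pointer is on and $\sd\le3$. The targets are more than $6$ apart, so the leader does not change. By \eqref{eq:counter}, $U^i(\bX_t)$ has drift $-h^i$ on these intervals. Therefore
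\begin{multline}\label{eq:cycles}
(V^i-U^i)(\bx)=O(1)+\E\sum_{m\ge1}\Big[\int_{t_m}^{t'_m}e^{-t/\tau}\Big(\frac{U^i}\tau+h^i\Big)dt\\
-e^{-t_m/\tau}U^i(\bX_{t_m})+e^{-t'_m/\tau}U^i(\bX_{t'_m})\Big].
\end{multline}
The first two terms in the bracket are $O(N)e^{-t'_m/\tau}$. In the third one, $U^i(\bX_{t'_m})=K(0)(1/N-\chi^i)$.

To treat this term, condition on the whole path of the counter block. The $z_j$ and the last $2k$ components of the $u_j$ then form a symmetric Markov process with time-dependent drift. If the path of the counter obeys Lemma \ref{lem:behaviour}, this process has no drift during a time $N/8$ between $t_m$ and $t'_m$. At the end of that period, its law is within $Ce^{-N}$ of the uniform one in total variation. By symmetry, $\chi^i(\bX_{t'_m})$ has conditional mean $1/N+O(e^{-N})$. The other violations of Lemma \ref{lem:behaviour} contribute at most $C\tau^2\cdot\tau^{-3}$. So the third terms add up to $O(1)$.

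Now apply the same decomposition to $K(s)$. Its drift is bounded on $[t'_{m-1},t_m]$, it is $o(1)$ at time $t_m$, and it equals $K(0)$ at time $t'_m$. We get $K(0)\,\E\sum_me^{-t'_m/\tau}\le C\tau$, that is $\E\sum_me^{-t'_m/\tau}\le CN$. With \eqref{eq:cycles}, this proves the bound on $\cG$.

By Lemma \ref{lem:typical} and the Markov property, $\cG$ is reached from any point in mean time $O(N^2)$. Hence $|V^i|\le CN^2+\sup_\cG|V^i|\le CM$, which gives the second bound.

As long as $\bX$ stays in $\cG$, the leader is fixed, and $(V^i-U^i)(\bX_t)$ is bounded by $CN^2$ and has a bounded drift. Apply It\^o's formula to its square, from time $\ft$ up to the exit from $\cG$ or time $\ft+1$. The integral of $|D(V^i-U^i)|^2$ over this interval has mean at most $CN^4$. So $|D(V^i-U^i)|\le N^3$ is typical at time $\ft$. If $R(s)(1-\chi^i)>0$, then $s>L$, and Lemmas \ref{lem:typical} and \ref{lem:slope} typically give $|D_iU^i|=|w'(s)||D_is|\ge cN^5$. The last claim follows.
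\end{proof}

\subsection{Construction of the equilibrium}
\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $\alpha^i=R(s)(1-\chi^i)$ on $\cG\cap\{|D_iV^i|\ge N^4\}$, and $\alpha^i=0$ elsewhere. We give $y_i$ the drift $-\alpha^i\sin2\pi y_i$, which completes the definition of $\bX$ and $\cL$. Equation \eqref{eq:V} is unchanged. Consider the bounded functions
$$
e^i=(\alpha^i)^2+F(m^i_\bx)-\lambda^N-h^i.
$$
We claim that $\E_\bx e^i(\bX_\ft)\to0$ uniformly in $\bx$ and $i$.

Fix $T$, and let $a_*$ be the value of $R(s)$ at time $\ft$, with $a_*=0$ if $Y$ is outside the tube. By Lemma \ref{lem:typical} and Proposition \ref{prop:V}, for each $t\in[0,T]$, the quantities
$$
\av_j|\alpha^j-a_*|\qquad\text{and}\qquad e^i-F(m^i_\bx)+\Phi(a_*),
$$
evaluated at $\bX_{\ft+t}$, tend to $0$ in probability, uniformly in $\bx$ and $i$. Compare the law of $y_j$ on $[\ft,\ft+T]$, given the past, with that of the diffusion with constant action $a_*$. By Girsanov's theorem and Pinsker's inequality, their expected total variation distance tends to $0$ on average over $j$. For the latter diffusion, the expected time average of $-\kappa\cos2\pi y$ is within $C/T$ of $\Phi(a_*)$. Thus $|\E_\bx e^i(\bX_\ft)|\le C/T+o(1)$, which proves the claim.

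Let $\tilde V^i(\bx)=N^2\,\E_\bx e^i(\bX_\ft)=o(N^2)$. This function belongs to every $W^{2,p}$, and
$$
-\cL\tilde V^i=e^i-\tilde V^i/N^2.
$$
In any dimension, the heat semigroup gives $\|D\phi\|_\infty\le t^{-1/2}\|\phi\|_\infty+2t^{1/2}\|\Delta\phi\|_\infty$ for all $t>0$. Moreover $\|\Delta\phi\|_\infty\le\|\cL\phi\|_\infty+C\sqrt N\|D\phi\|_\infty$. Taking $t=c/N$, we obtain $\|D\tilde V^i\|_\infty\le CN^{5/2}$.

Set $v^i=V^i+\tilde V^i$. It has three properties. First, it does not depend on $y_i$, because $e^i$ does not and $y_i$ influences no other coordinate. Second, $|D_iv^i|\ge2N$ wherever $\alpha^i>0$. Third, by \eqref{eq:V},
$$
\lambda^N-\cL v^i=(\alpha^i)^2+F(m^i_\bx)+\eps^i(\bx),\qquad\eps^i:=\frac{U^i-V^i}\tau-\frac{\tilde V^i}{N^2},
$$
and $\eps^i\to0$ uniformly. We finally define
\begin{align*}
f^{N,i}(\bx,a)&=a^2+F(m^i_\bx)+\eps^i(\bx),\\
b^{N,i}(\bx,a)&=\big(-a\sin2\pi y_i,\,0,\,B^i(\bx)\big)+\frac{|a-\alpha^i(\bx)|}N\,\frac{D_iv^i}{|D_iv^i|}\,\one_{\{\alpha^i(\bx)>0\}}.
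\end{align*}
These coefficients are symmetric and satisfy \eqref{eq:data}, and the first line of \eqref{eq:nash} holds. Since $v^i$ does not depend on $y_i$, the function to be minimized in the second line is, up to a term independent of $a$,
$$
a^2+N^{-1}|D_iv^i|\,|a-\alpha^i|\,\one_{\{\alpha^i>0\}}.
$$
If $\alpha^i=0$, its minimum is at $0$. If $\alpha^i>0$, its minimum is at $\alpha^i$, because $a^2$ is $2$-Lipschitz on $[0,1]$ and $N^{-1}|D_iv^i|\ge2$. So we have a symmetric solution of \eqref{eq:nash}. We conclude with \eqref{eq:limit} and Proposition \ref{prop:mon}.
\end{proof}

\subsection{Comments and open questions}
The two theorems decide the convergence of symmetric equilibrium costs in the class \eqref{eq:data}, except for $7\le d<d_0$. We made no attempt to lower $d_0$, and we do not know whether $6$ is the critical dimension.

Theorem \ref{thm:low} covers the usual coefficients $b(x_i,m^i_\bx,a)$ and $f(x_i,m^i_\bx,a)$, whereas Theorem \ref{thm:high} perturbs them. So, for the usual coefficients and large $d$, we have only shown that convergence cannot follow from an argument which is stable under uniformly small perturbations.

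Finally, Theorem \ref{thm:low} concerns the constants $\lambda^N$. The equilibrium it provides is the limit of the Nash dynamics started from a well chosen law, and we make no claim on the invariant measures or on the functions $v^i$. Solutions which are not symmetric are not treated. Neither are Hamiltonians with quadratic growth, such as those of \cite{CR}.

\end{document}
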